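\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nz}{nz}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Gal}{Gal}
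\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\begin{center}
  {\LARGE\bfseries
  Asymptotic Repair Bandwidth and Repair I/O\\[0.3em]
  of MDS Array Codes over a Fixed Field\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6em}

\begin{abstract}
We study how the field size $q$ and the sub-packetization $\ell$ together limit linear exact repair of $(n,n-r,\ell)$ MDS array codes, as $\ell\to\infty$ with $n=q^{(\delta+o(1))\ell}$. For two parities and every $q$, we prove that the best asymptotically achievable worst-case repair bandwidth is $\max\{1/2,\delta\}\,n\ell$ whenever $\delta\le 1/2$ or $\delta=1-1/w$ for an integer $w$. In particular, the cut-set bound can be approached if and only if $\delta\le1/2$. For repair I/O we prove the asymptotic lower bound $n\ell/(2-\delta)$, attain it at every $\delta=1-1/w$, and show that the optimal relative excess over the cut-set bound is $\Theta(\delta)$. For arbitrary $r$ and all large $n$, we come within a factor $1+\eps$ of the cut-set bound with $\ell=O(r^2\eps^{-1}\log_q n)$ for repair bandwidth and $\ell=O(r^4\eps^{-2}\log_q n)$ for repair I/O. In earlier constructions the coefficient of $\log_q n$ is exponential in $1/\eps$.
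\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A storage system built on a \emph{maximum-distance-separable (MDS) array code} with $r$ parities keeps $\ell$ symbols of $\F_q$ on each of $n$ nodes and survives the loss of any $r$ nodes. Most of the time only one node is missing. The cost of rebuilding it is measured by the \emph{repair bandwidth}, which counts the symbols that the other nodes send, and by the \emph{repair I/O}, which counts the symbols that they read.

Both costs are at least the \emph{cut-set bound} $(n-1)\ell/r$ of \cite{DGW10}. For fixed $r$, equality forces the \emph{sub-packetization} $\ell$ to be exponential in $n$ \cite{AG19}. One therefore asks how close to this bound one can get with a smaller $\ell$ and a given field. Describing the trade-off among bandwidth, sub-packetization and field size is Open Problem~9 of \cite{RBS22}.

The case $r=\ell=2$ was solved by Wu \cite{Wu26b}, building on work of Zhang, Li and Hu \cite{ZLH25}. For general $\ell$, lower bounds that depend on $q$ are given in \cite{GW17,LW26,Wu26a,ZLH26}. The matching constructions in \cite{GW17,LW26,Wu26a} have nearly maximal length, $n\ge q^{\ell-1}$. For shorter codes, the constructions of \cite{RTGE18,LLT21} come within a factor $1+\eps$ of the cut-set bound. They use sub-packetization exponential in $1/\eps$ over a field of size at least linear in $n$. Written over a fixed field $\F_q$, they need $\ell\ge 2^{\Omega(1/\eps)}\log_q n$, while the lower bounds only ask for $\ell$ to be about $r\log_q n$.

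In this paper we show that the exponential coefficient is unnecessary. For two parities, the coefficient $r=2$ suggested by the lower bounds is the truth for repair bandwidth, and it is far from the truth for repair I/O.

We first fix the notation, which follows \cite{Wu26b}. Let $q$ be a prime power, let $n>r\ge2$ and $\ell\ge1$ be integers, and write $[n]=\{1,\dots,n\}$. An \emph{$(n,n-r,\ell)$ MDS array code} over $\F_q$ is the kernel $\cC$ of a matrix
\[
H=[\,H_1\ \cdots\ H_n\,],\qquad H_j\in\F_q^{r\ell\times\ell},
\]
in which any $r$ blocks form an invertible matrix. A \emph{repair matrix} for node $i$ is a matrix $M\in\F_q^{\ell\times r\ell}$ for which $MH_i$ is invertible. It recovers the $i$-th block of a codeword $(\mathbf c_1,\dots,\mathbf c_n)$ from the vectors $MH_j\mathbf c_j$ with $j\ne i$. Let $\nz(A)$ be the number of non-zero columns of a matrix $A$. The repair bandwidth and repair I/O of node $i$ are
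\[
\beta_i(\cC):=\min_M\sum_{j\ne i}\rank(MH_j),
\qquad
\gamma_i(\cC):=\min_M\sum_{j\ne i}\nz(MH_j),
\]
where $M$ runs over the repair matrices for node $i$. Put $\beta(\cC):=\max_i\beta_i(\cC)$ and $\gamma(\cC):=\max_i\gamma_i(\cC)$. Their minima over all $(n,n-r,\ell)$ MDS array codes over $\F_q$ are denoted by $\beta_{\opt}^{(q,n,r,\ell)}$ and $\gamma_{\opt}^{(q,n,r,\ell)}$.

Every such code has $n\le q^\ell+r-1$ \cite[Lemma~3.3]{LW26}, so the natural scale for the length is $n=q^{\delta\ell}$ with $0<\delta\le1$. We define the \emph{trade-off functions}
\[
\sB_{q,r}(\delta):=\inf\,\liminf\frac{\beta_{\opt}^{(q,n,r,\ell)}}{(n-1)\ell},
\qquad
\sG_{q,r}(\delta):=\inf\,\liminf\frac{\gamma_{\opt}^{(q,n,r,\ell)}}{(n-1)\ell}.
\]
The infima run over all sequences of admissible pairs $(n,\ell)$ with $\ell\to\infty$ and $(\log_q n)/\ell\to\delta$. On this scale the cut-set bound is $1/r$, and the known lower bounds, recalled in Section~\ref{sec:lb}, give
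\begin{equation}\label{eq:known}
\sG_{q,r}(\delta)\ge\sB_{q,r}(\delta)\ge\max\{1/r,\ \delta\}.
\end{equation}
Below, $\omega(\ell)$ is the number of distinct primes dividing $\ell$.

\begin{theorem}[Main Result I]\label{thm:main-1}
Let $q$ be a prime power.
\begin{enumerate}[label=(\alph*)]
\item If $0<\delta\le 1/2$, or if $\delta=1-1/w$ for an integer $w\ge2$, then
\[
\sB_{q,2}(\delta)=\max\{1/2,\ \delta\}.
\]
In particular, $\sB_{q,2}(\delta)=1/2$ if and only if $\delta\le1/2$.
\item If $\ell$ is even, $\omega(\ell)\ge3$ and $3\le n\le q^{\ell/2}/4$, then
\[
\frac{(n-1)\ell}{2}\le\beta_{\opt}^{(q,n,2,\ell)}
\le\left(1+\frac1{\omega(\ell)-2}\right)\frac{(n-1)\ell}{2}.
\]
\end{enumerate}
\end{theorem}

Since $\omega(\ell)\to\infty$ on a set of integers of density one, part~(b) determines the optimum asymptotically for almost all even $\ell$, uniformly in $q$ and in $n\le q^{\ell/2}/4$.

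\begin{theorem}[Main Result II]\label{thm:main-2}
Let $q$ be a prime power and let $0<\delta\le1$. Then
\[
\frac1{2-\delta}\le\sG_{q,2}(\delta)\le\frac{1+\delta}{2},
\]
and the lower bound is attained whenever $\delta=1-1/w$ for an integer $w\ge2$. Moreover, $\sB_{q,2}(\delta)<\sG_{q,2}(\delta)$ for every $\delta<1$.
\end{theorem}

\begin{theorem}[Main Result III]\label{thm:main-3}
Let $q$ be a prime power, let $r\ge2$ and let $0<\delta\le1$. Then
\[
\sB_{q,r}(\delta)\le\frac1r+2(r-1)\delta,
\qquad
\frac1{r-\lfloor r/2\rfloor\delta}\le\sG_{q,r}(\delta)\le\frac1r+3(r-1)\sqrt\delta .
\]
\end{theorem}

For comparison, the constructions of \cite{RTGE18,LLT21} give an excess over $1/r$ of order $1/\log(1/\delta)$ at best, for fixed $r$ and $\delta\to0$.

The results can also be read as bounds on the node size. Let $\ell_{\BW}(n)$ be the least $\ell$ with $\beta_{\opt}^{(q,n,r,\ell)}\le(1+\eps)(n-1)\ell/r$, and define $\ell_{\IO}(n)$ in the same way from $\gamma_{\opt}^{(q,n,r,\ell)}$.

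\begin{corollary}\label{cor:node-size}
Fix $q$, $r\ge2$ and $0<\eps<1$, and let $n\to\infty$. If $r=2$, then
\[
\frac{2}{1+\eps}-o(1)\le\frac{\ell_{\BW}(n)}{\log_q n}\le 2+o(1),
\qquad
\frac{1+\eps}{2\eps}-o(1)\le\frac{\ell_{\IO}(n)}{\log_q n}\le\frac1\eps+o(1).
\]
For every $r$,
\[
\frac{\ell_{\BW}(n)}{\log_q n}\le\frac{2r(r-1)}{\eps}+o(1),
\qquad
\frac1{3\eps}-o(1)\le\frac{\ell_{\IO}(n)}{\log_q n}\le\frac{9r^2(r-1)^2}{\eps^2}+o(1).
\]
\end{corollary}

Thus, for long codes with two parities, bandwidth arbitrarily close to the cut-set bound costs only a factor $2$ over the node size that the MDS property already requires. The same guarantee for I/O costs a factor $\Theta(1/\eps)$. It is instructive to compare this with \cite{Wu26b}. For $\ell=2$ and large $n\le q$, the optimal normalized bandwidth and I/O found there tend to $5/8$ and $2/3$. At the corresponding point $\delta=1/2$, our results show that larger sub-packetization lowers the first number to $1/2$ and leaves the second unchanged.

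The exponential coefficient in earlier work has a simple origin. Near-optimal repair uses about $1/\eps$ classes of nodes, each with its own repair subspace. To obtain them, a node is cut into exponentially many pieces, and every piece must be large enough to hold $n$ distinct evaluation points. We avoid paying for the evaluation points in every piece. For bandwidth, the classes are distinguished by automorphisms of one large field. For I/O, they are distinguished by permutations of a basis of that field in which all the evaluation points act diagonally up to a small common subspace.

Several ingredients come from earlier work. Our two-parity codes are subsets of Andr\'e spreads \cite{And54}; norm classes were also used for repair in \cite{Wu26a}. Subfields of distinct prime degrees were introduced into repair schemes by Tamo, Ye and Barg \cite{TYB17}. The codes for general $r$ belong to the piggybacking framework of \cite{RSR17}, and one of them uses digit shifts as in zigzag codes \cite{TWB13}. Sharing a repair scheme within a class of nodes is as in \cite{RTGE18,LLT21}. Intersections of repair subspaces were used to bound the sub-packetization of optimal-access codes in \cite{TWB14,BK18}; our lower bound combines them with a packing argument of the kind found in \cite{LW26,ZLH26}.

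We do not determine the trade-off functions everywhere. For $\delta>1/2$ not of the form $1-1/w$, our bounds on $\sB_{q,2}$ differ by a factor of up to $4/3$. Our bounds on $\sG_{q,2}$ differ by a factor of up to $9/8$. For $r\ge3$ we do not know whether $\sB_{q,r}(\delta)=1/r$ for some $\delta>0$. The gains also concern long codes: in the constructions, $\ell$ is a multiple of a constant that is at least exponential in $1/\eps$. Finally, we bound the total cost of a repair, so a small fraction of the helpers may send all their data.

Section~\ref{sec:prelim} translates repair into the language of subspaces. Section~\ref{sec:lb} proves the lower bound on repair I/O. Section~\ref{sec:two} contains the constructions with two parities, and Section~\ref{sec:general} those with arbitrary redundancy. The main theorems are deduced in Section~\ref{sec:mainproof}.

\section{The Subspace Reformulation of Linear Exact Repair}\label{sec:prelim}

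We use the description of repair from \cite{LW26}. Let $\V:=\F_q^{r\ell}$, and let the \emph{node subspace} $\cH_j\le\V$ be the column space of $H_j$. The MDS property says that any $r$ node subspaces have direct sum $\V$. Conversely, any $n$ subspaces of dimension $\ell$ with this property, each with a chosen basis of \emph{columns}, define an MDS array code. For $W\le\V$, let $z_j(W)$ be the number of columns of $H_j$ that lie in $W$.

\begin{lemma}\label{lem:subspace}
For every $i\in[n]$,
\[
\beta_i(\cC)=\min_W\sum_{j\ne i}\bigl(\ell-\dim(W\cap\cH_j)\bigr),
\qquad
\gamma_i(\cC)=\min_W\sum_{j\ne i}\bigl(\ell-z_j(W)\bigr),
\]
where $W$ runs over all subspaces of $\V$ with $W\cap\cH_i=\{0\}$. Each minimum is attained by a subspace of dimension $(r-1)\ell$.
\end{lemma}

\begin{proof}
The kernels of the repair matrices for node $i$ are exactly the complements of $\cH_i$ in $\V$. If $W=\ker M$, then $\rank(MH_j)=\ell-\dim(W\cap\cH_j)$ and $\nz(MH_j)=\ell-z_j(W)$. Any subspace meeting $\cH_i$ trivially is contained in a complement of $\cH_i$, and enlarging $W$ increases neither sum.
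\end{proof}

It is convenient to normalize the costs by setting
\[
\widehat\beta(\cC):=\frac{\beta(\cC)}{(n-1)\ell},
\qquad
\widehat\gamma(\cC):=\frac{\gamma(\cC)}{(n-1)\ell}.
\]
All our constructions are analysed with the next lemma.

\begin{lemma}\label{lem:classes}
Suppose that the nodes are divided into $m$ classes of size at most $\lceil n/m\rceil$. For each $g\in[m]$, let $W_g\le\V$ meet every node subspace of class $g$ trivially. Let $d\le\ell$ be a real number. If $\dim(W_g\cap\cH_j)\ge d$ for every $g$ and every node $j$ outside class $g$, then
\[
\widehat\beta(\cC)\le1-\frac d\ell\left(1-\frac1m\right)\le1-\frac d\ell+\frac1m .
\]
If $z_j(W_g)\ge d$ for all such $g$ and $j$, then the same bounds hold for $\widehat\gamma(\cC)$.
\end{lemma}

\begin{proof}
The first inequality is trivial if $d<0$. Otherwise, apply Lemma~\ref{lem:subspace} to a node of class $g$ with $W=W_g$. At least $n-\lceil n/m\rceil\ge(n-1)(1-1/m)$ helpers lie outside class $g$, and each of them contributes at most $\ell-d$. Every other helper contributes at most $\ell$. The second inequality holds because $d\le\ell$.
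\end{proof}

\begin{lemma}\label{lem:restrict}
An $(n,n-r,\ell_0)$ MDS array code over $\F_{q^f}$ gives an $(n,n-r,f\ell_0)$ MDS array code over $\F_q$ whose values of $\widehat\beta$ and $\widehat\gamma$ are no larger.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_f$ be a basis of $\F_{q^f}$ over $\F_q$. Keep the node subspaces, and replace each column $v$ by the $f$ columns $\xi_1v,\dots,\xi_fv$. For every $\F_{q^f}$-subspace $W$, this multiplies both $\dim(W\cap\cH_j)$ and $z_j(W)$ by $f$. Now apply Lemma~\ref{lem:subspace}.
\end{proof}

\section{A Field-Size Lower Bound for Repair I/O}\label{sec:lb}

We start from the following known facts.

\begin{theorem}\label{thm:known}
Let $\cC$ be an $(n,n-r,\ell)$ MDS array code over $\F_q$ and let $i\in[n]$.
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite{DGW10})} $\beta_i(\cC)\ge(n-1)\ell/r$.
\item \textup{(\cite[Proposition~3.1]{Wu26a})} Every $W\le\V$ of dimension $(r-1)\ell$ satisfies
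\[
\sum_{j\ne i}\bigl(q^{\dim(W\cap\cH_j)}-1\bigr)\le(r-1)(q^\ell-1).
\]
\item \textup{(\cite[Lemma~3.3]{LW26})} $n\le q^\ell+r-1$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) give $\sum_{j\ne i}q^{\dim(W\cap\cH_j)}\le rq^\ell$. By convexity, the mean of $\dim(W\cap\cH_j)$ over $j\ne i$ is then at most $\ell-\log_q((n-1)/r)$. Hence
\begin{equation}\label{eq:GW}
\gamma_i(\cC)\ge\beta_i(\cC)\ge(n-1)\max\left\{\frac\ell r,\ \log_q\frac{n-1}{r}\right\},
\end{equation}
which implies \eqref{eq:known}. The second term is the bound of Guruswami and Wootters \cite{GW17} in its form for array codes; see also \cite{ZLH26}.

These bounds look at one repair at a time. To do better for repair I/O, we intersect the repair subspaces of several nodes. Throughout this section, put
\[
h:=\lfloor r/2\rfloor,
\qquad
J(c):=h\left(\frac{q^c-1}{q-1}\right)^{1/h}\quad(c\ge1).
\]
Given an integer $c\ge1$ and a subspace $U\le\V$, call a node $j$ \emph{$c$-exceptional} for $U$ if
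\[
U\cap\cH_j\ne\{0\}
\qquad\text{and}\qquad
\dim U-\dim(U\cap\cH_j)<c .
\]

\begin{lemma}\label{lem:exceptional}
For every $U\le\V$, at most $J(c)$ nodes are $c$-exceptional for $U$.
\end{lemma}

\begin{proof}
Choose $U'\le U$ of dimension $\min\{c,\dim U\}$. If $j$ is $c$-exceptional, then $U'\cap\cH_j\ne\{0\}$. This is clear when $U'=U$, and otherwise it holds because $U\cap\cH_j$ has codimension less than $\dim U'$ in $U$. Pick a non-zero vector $x_j\in U'\cap\cH_j$ for each such $j$, and let $k$ be the number of these nodes.

By the MDS property, any $2h$ or fewer of the $x_j$ are linearly independent. So the sums of $h$ of them span distinct one-dimensional subspaces of $U'$. If $k\ge h$, this gives
\[
\left(\frac kh\right)^h\le\binom kh\le\frac{q^c-1}{q-1}.
\]
If $k<h$, there is nothing to prove.
\end{proof}

\begin{proposition}\label{prop:io-lb}
Let $\cC$ be an $(n,n-r,\ell)$ MDS array code over $\F_q$, and put
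\[
\bar\gamma:=\frac1n\sum_{i=1}^n\gamma_i(\cC),
\qquad
b:=\frac{(n-1)\ell-\bar\gamma}{n\ell}.
\]
Then, for all integers $T\ge1$ and $1\le c\le(r-1)\ell$,
\begin{equation}\label{eq:io-lb}
\sum_{t=1}^Tb^t\le r-1-\frac c\ell\left(1-\frac{T\,J(c)}{n}\right).
\end{equation}
\end{proposition}

\begin{proof}
For each $i$, choose a subspace $W_i$ of dimension $(r-1)\ell$ that attains $\gamma_i(\cC)$ in Lemma~\ref{lem:subspace}. Let $i_1,\dots,i_{T+1}$ be independent and uniform in $[n]$, and define
\[
U_t:=W_{i_1}\cap\dots\cap W_{i_t},
\qquad
X_t:=\dim(U_t\cap\cH_{i_{t+1}})\quad(t\in[T]).
\]
We estimate the expectation of $X_1+\dots+X_T$ from both sides.

For the lower estimate, let $\pi_{j,x}$ be the fraction of indices $i\in[n]$ for which the $x$-th column of $H_j$ lies in $W_i$. Since $z_i(W_i)=0$, the mean of the $n\ell$ numbers $\pi_{j,x}$ is
\[
\frac1{n^2\ell}\sum_{i}\sum_{j\ne i}z_j(W_i)=b .
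\]
The $x$-th column of $H_j$ lies in $U_t$ with probability $\pi_{j,x}^t$. The columns of one block are linearly independent, and $i_{t+1}$ is independent of $U_t$. Therefore, by convexity,
\begin{equation}\label{eq:jensen}
\mathbb E\,X_t\ge\frac1n\sum_{j,x}\pi_{j,x}^t\ge\ell b^t .
\end{equation}

For the upper estimate, note that $U_{t+1}$ and $U_t\cap\cH_{i_{t+1}}$ are subspaces of $U_t$. They meet trivially, because $W_{i_{t+1}}\cap\cH_{i_{t+1}}=\{0\}$. Hence $\dim U_{t+1}\le\dim U_t-X_t$. Summing these inequalities gives
\begin{equation}\label{eq:telescope}
X_1+\dots+X_t\le(r-1)\ell-(\dim U_t-X_t)\qquad(t\in[T]).
\end{equation}
In particular, the total is always at most $(r-1)\ell$.

Let $\mathcal E$ be the event that $i_{t+1}$ is $c$-exceptional for $U_t$ for some $t\in[T]$. By Lemma~\ref{lem:exceptional}, its probability is at most $TJ(c)/n$. Outside $\mathcal E$, the total is at most $(r-1)\ell-c$. Indeed, this is trivial if all $X_t$ vanish. Otherwise, apply \eqref{eq:telescope} to the last $t$ with $X_t>0$, for which $\dim U_t-X_t\ge c$. It follows that
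\[
\mathbb E\,(X_1+\dots+X_T)\le(r-1)\ell-c\left(1-\frac{TJ(c)}n\right).
\]
Together with \eqref{eq:jensen}, this proves \eqref{eq:io-lb}.
\end{proof}

\begin{corollary}\label{cor:io-lb}
For every $q$, every $r\ge2$ and every $0<\delta\le1$,
\[
\sG_{q,r}(\delta)\ge\frac1{r-\lfloor r/2\rfloor\delta}.
\]
\end{corollary}

\begin{proof}
Take a sequence of codes with $\ell\to\infty$ and $(\log_qn)/\ell\to\delta$. Passing to a subsequence, we may assume that $b\to b_*\in[0,1]$. Fix $T\ge1$ and $0<\delta'<\delta$, and take $c=\lfloor h\delta'\ell\rfloor$. For large $\ell$ we have $1\le c\le(r-1)\ell$, and $J(c)/n\le hq^{\delta'\ell}/n\to0$. So \eqref{eq:io-lb} yields
\[
\sum_{t=1}^Tb_*^t\le r-1-h\delta' .
\]
Letting $T\to\infty$ and $\delta'\to\delta$ shows that $b_*<1$ and $1/(1-b_*)\le r-h\delta$. Finally, $\widehat\gamma(\cC)\ge\bar\gamma/((n-1)\ell)$, and the right-hand side tends to $1-b_*$.
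\end{proof}

\begin{remark}
For $r=\ell=2$ and $c=1$, we have $J(c)=1$ for every $q$. Proposition~\ref{prop:io-lb} then gives $\bar\gamma\ge(4/3-o(1))n$ as $n\to\infty$, which is the leading term of the repair I/O bounds in \cite{ZLH25,Wu26b}.
\end{remark}

\section{The Two-Parity Case}\label{sec:two}

For $r=2$, the MDS property says that the node subspaces meet pairwise trivially. We obtain it from the classical construction of Andr\'e \cite{And54}.

\begin{lemma}\label{lem:andre}
Let $E/F$ be an extension of finite fields with norm $\Nm$, and let $\sigma_1,\dots,\sigma_m\in\Gal(E/F)$. Let $\Lambda_1,\dots,\Lambda_m\subseteq E^\times$ be sets whose images under $\Nm$ are pairwise disjoint. Then the $F$-subspaces
\[
\cH_{g,\lambda}:=\{(x,\lambda\sigma_g(x)):x\in E\}\le E\times E
\qquad(g\in[m],\ \lambda\in\Lambda_g)
\]
meet pairwise trivially.
\end{lemma}

\begin{proof}
Suppose that $\lambda\sigma_g(x)=\lambda'\sigma_{g'}(x)$ with $x\ne0$. Taking norms gives $\Nm(\lambda)=\Nm(\lambda')$. Hence $g=g'$, and then $\lambda=\lambda'$.
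\end{proof}

If $|\Lambda_g|\ge n/m$ for every $g$, we can select $n$ of these subspaces with at most $\lceil n/m\rceil$ for each value of $g$. They are the node subspaces of an MDS array code with two parities over any subfield of $F$. We say that $\cH_{g,\lambda}$ belongs to \emph{class} $g$.

\subsection{Repair Bandwidth}

The following lemma supplies one field element for each class, moved by the automorphism of that class and by no other.

\begin{lemma}\label{lem:galois}
Let $p_1,\dots,p_m$ be distinct primes, and let $K/F_1$ be an extension of finite fields of degree $p_1\cdots p_m$. Let $\sigma_g\in\Gal(K/F_1)$ have order $p_g$. Then there are $\alpha_1,\dots,\alpha_m\in K$ such that the orbit of $\alpha_g$ under $\sigma_g$ has size $p_g$, and $\sigma_{g'}(\alpha_g)=\alpha_g$ whenever $g'\ne g$.
\end{lemma}

\begin{proof}
Let $K_g$ be the intermediate field of degree $p_g$ over $F_1$, and take $\alpha_g\in K_g\setminus F_1$. The group $\Gal(K_g/F_1)$ has order $p_g$, so $\sigma_{g'}$ restricts trivially to $K_g$ for $g'\ne g$. Since $\sigma_1,\dots,\sigma_m$ generate $\Gal(K/F_1)$, the restriction of $\sigma_g$ generates $\Gal(K_g/F_1)$.
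\end{proof}

\begin{proposition}\label{prop:bw-two}
Let $w\ge2$, let $p_1,\dots,p_m$ be distinct primes not dividing $w$, and put $P=p_1\cdots p_m$. Let $s$ be a multiple of $P$ with $q^{s/P}>m$, and put $\ell=ws$. For every $n$ with $3\le n\le q^{\ell-s}/4$, there is an $(n,n-2,\ell)$ MDS array code $\cC$ over $\F_q$ with
\[
\widehat\beta(\cC)\le1-\frac1w\left(1-\frac1m\right).
\]
\end{proposition}

\begin{proof}
\textbf{The fields.} Put
\[
E:=\F_{q^\ell},\qquad K:=\F_{q^s},\qquad F:=\F_{q^{\ell/P}},\qquad F_1:=\F_{q^{s/P}}.
\]
Since $\gcd(w,P)=1$, we have $K\cap F=F_1$ and $KF=E$. Thus restriction to $K$ is an isomorphism $\Gal(E/F)\to\Gal(K/F_1)$ of cyclic groups of order $P$. In particular, the norm $\Nm$ of $E/F$ maps $K^\times$ onto $F_1^\times$.

Let $\sigma_g\in\Gal(E/F)$ have order $p_g$, and choose $\alpha_g\in K$ by Lemma~\ref{lem:galois}. Let $y$ generate $F$ over $\F_q$. Then $E=K(y)$, so $y$ has degree $w$ over $K$, and every $\sigma_g$ fixes $y$. Define
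\[
u_g:=\frac1{y-\alpha_g},
\qquad
\rho_g:=\frac{\sigma_g(u_g)}{u_g}=\frac{y-\alpha_g}{y-\sigma_g(\alpha_g)} .
\]
Then $\sigma_{g'}(u_g)=u_g$ for $g'\ne g$. Also $\rho_g\notin K$. Otherwise $(1-\rho_g)y\in K$, which forces $\rho_g=1$ and hence $\sigma_g(\alpha_g)=\alpha_g$.

\medskip\noindent
\textbf{The code.} Write $\Tr$ for the trace of $E/K$ and $Q:=q^s$. Let
\[
\Gamma_g:=\{\lambda\in E:\ \Tr(\lambda)=0,\ \Tr(\rho_g\lambda)\ne0\}.
\]
The two $K$-linear forms in this definition are independent, because $\rho_g\notin K$. Hence $|\Gamma_g|=Q^{w-1}-Q^{w-2}\ge Q^{w-1}/2$. Moreover, $\Gamma_g$ is a union of cosets of $K^\times$.

Put $\kappa:=|F_1^\times|$, so that $\kappa\ge m$. Partition $F^\times$ into sets $R_1,\dots,R_m$, each of which contains at least $\lfloor\kappa/m\rfloor\ge\kappa/(2m)$ elements of every coset of $F_1^\times$. Define
\[
\Lambda_g:=\{\lambda\in\Gamma_g:\Nm(\lambda)\in R_g\}.
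\]
The norm maps each coset of $K^\times$ onto a coset of $F_1^\times$, with fibres of equal size. Therefore
\[
|\Lambda_g|\ge\frac{|\Gamma_g|}{2m}\ge\frac{Q^{w-1}}{4m}\ge\frac nm .
\]
Lemma~\ref{lem:andre} now gives an $(n,n-2,\ell)$ MDS array code over $\F_q$ with $m$ classes of size at most $\lceil n/m\rceil$.

\medskip\noindent
\textbf{The repair.} For $g\in[m]$, let
\[
W_g:=\{(x,x')\in E\times E:\ x\in Ku_g,\ \Tr(x'/u_g)=0\}.
\]
A vector of $\cH_{g',\lambda}$ with first coordinate in $Ku_g$ has the form
\[
\bigl(cu_g,\ \lambda\sigma_{g'}(c)\sigma_{g'}(u_g)\bigr),\qquad c\in K.
\]
As $\sigma_{g'}(c)\in K$, this vector lies in $W_g$ if and only if
\[
\sigma_{g'}(c)\,\Tr\!\left(\lambda\,\frac{\sigma_{g'}(u_g)}{u_g}\right)=0 .
\]
For $g'\ne g$ the trace equals $\Tr(\lambda)=0$, so every $c$ qualifies. For $g'=g$ it equals $\Tr(\rho_g\lambda)\ne0$, so only $c=0$ qualifies. Thus
\begin{equation}\label{eq:pattern}
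W_g\cap\cH_{g',\lambda}=
\begin{cases}
\{(x,\lambda\sigma_{g'}(x)):x\in Ku_g\},&g'\ne g,\\
\{0\},&g'=g.
\end{cases}
\end{equation}
The first subspace has dimension $s$ over $\F_q$. Lemma~\ref{lem:classes} with $d=s$ completes the proof.
\end{proof}

\subsection{Repair I/O}

To control repair I/O we must also choose the columns. We use bases of Cauchy type. Let $F(\theta)/F$ be an extension of degree $N\ge2$. For $z\in F$ and an integer $a\ge0$, put
\[
v_z:=\frac1{\theta-z},
\qquad
Z_a:=\Span_F\{1,\theta,\dots,\theta^{a-1}\}.
\]

\begin{lemma}\label{lem:cauchy}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $X\subseteq F$ and $|X|+a\le N$, then the elements $v_z$ $(z\in X)$ together with $1,\theta,\dots,\theta^{a-1}$ are linearly independent over $F$.
\item If $\lambda$ is a polynomial over $F$ of degree at most $a$, then $\lambda(\theta)v_z\in\lambda(z)v_z+Z_a$ for every $z\in F$.
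\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply a linear relation by $\prod_{z\in X}(\theta-z)$. The result says that a polynomial of degree less than $N$ vanishes at $\theta$, so this polynomial is zero. Evaluating it at $z\in X$ shows that the coefficient of $v_z$ is zero. The remaining coefficients then vanish as well. For (b), the quotient $(\lambda(\theta)-\lambda(z))/(\theta-z)$ is a polynomial in $\theta$ of degree less than $a$.
\end{proof}

With $w+1$ classes, the code of the previous subsection has a choice of columns that matches Corollary~\ref{cor:io-lb}.

\begin{proposition}\label{prop:io-corner}
In the setting of Proposition~\ref{prop:bw-two}, suppose that $m=w+1$. Then the columns can be chosen so that
\[
\widehat\gamma(\cC)\le\frac w{w+1}.
\]
\end{proposition}

\begin{proof}
The elements $\alpha_g$ are distinct, since $\sigma_g$ moves $\alpha_g$ and fixes the others. By Lemma~\ref{lem:cauchy}(a) for the extension $K(y)/K$, any $w$ of the elements $u_g$ form a $K$-basis of $E$. So for each $g'$ we have
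\[
E=\bigoplus_{g\ne g'}Ku_g .
\]
Choose an $\F_q$-basis of each summand. As columns of $\cH_{g',\lambda}$, take the vectors $(x,\lambda\sigma_{g'}(x))$ with $x$ in the union of these bases. By \eqref{eq:pattern}, $W_g$ contains $s$ columns of every node outside class $g$. Lemma~\ref{lem:classes} gives
\[
\widehat\gamma(\cC)\le1-\frac1w\left(1-\frac1{w+1}\right)=\frac w{w+1}.\qedhere
\]
\end{proof}

For small $\delta$ we need many classes that are all compatible with one choice of columns. We take the evaluation points to be polynomials of low degree in a Kummer generator, whose automorphisms permute a Cauchy basis up to scalars.

\begin{proposition}\label{prop:io-two}
Let $m\ge2$, let $p_1,\dots,p_m\ge m$ be distinct primes not dividing $q$, and put $P=p_1\cdots p_m$. Let $a$ be an integer with $1\le a<P$. Suppose that $P\mid q^f-1$ and $q^f>mP$. For every $n$ with $3\le n\le q^{af}$, there is an $(n,n-2,Pf)$ MDS array code $\cC$ over $\F_q$ with
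\[
\widehat\gamma(\cC)\le\frac12+\frac a{2P}+\frac2m .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}, it is enough to construct an $(n,n-2,P)$ code over $F:=\F_{q^f}$ with this bound.

\medskip\noindent
\textbf{The fields.} Let $c$ generate $F^\times$, let $\theta^P=c$, and put $E:=F(\theta)$. The field $F$ contains the group $\mu_P$ of all $P$-th roots of unity, and $c$ has order $P$ in $F^\times/(F^\times)^P$. By Kummer theory, $[E:F]=P$, and the automorphisms of $E/F$ are given by $\theta\mapsto\zeta\theta$ with $\zeta\in\mu_P$.

Choose $\zeta_g\in\mu_P$ of order $p_g$, and let $\sigma_g(\theta)=\zeta_g\theta$. By Lemma~\ref{lem:cauchy}(a), the elements $v_z$ with $z\in\mu_P$ form a basis of $E$ over $F$. Moreover,
\begin{equation}\label{eq:shift}
\sigma_g(v_z)=\frac1{\zeta_g\theta-z}=\zeta_g^{-1}v_{z/\zeta_g}.
\end{equation}

\medskip\noindent
\textbf{The code.} Consider the polynomials over $F$ of degree at most $a$ that have no zero in $\mu_P$. There are at least $(1-P/|F|)\,|F|^{a+1}\ge|F|^{a+1}/2$ of them. Since $a<P$, their values at $\theta$ are distinct and non-zero. By the pigeonhole principle, at least $|F|^a/2$ of these values have the same norm over $F$. Call the set of these values $\Lambda_0$, and put $\Lambda_g:=c^g\Lambda_0$ for $g\in[m]$.

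The elements $c^{gP}$ with $g\in[m]$ are distinct, because $mP\le|F|-1$. So the sets $\Lambda_g$ have different norms. Also $|\Lambda_g|\ge|F|^a/2\ge n/m$. Lemma~\ref{lem:andre} gives an $(n,n-2,P)$ MDS array code over $F$ with $m$ classes of size at most $\lceil n/m\rceil$. Each node corresponds to a class $g$ and a polynomial $\lambda$ of degree at most $a$ with no zero in $\mu_P$. As its columns we take
\[
\bigl(v_z,\ \lambda(\theta)\sigma_g(v_z)\bigr),\qquad z\in\mu_P .
\]

\medskip\noindent
\textbf{The repair.} Write $z\in\mu_P$ as $\prod_g\zeta_g^{z_g}$ with $z_g\in\mathbb Z/p_g\mathbb Z$. Define
\[
k_g:=\left\lfloor\frac{p_g(P-a)}{2P}\right\rfloor,
\qquad
X_g:=\{z\in\mu_P:\ z_g\in\{0,2,\dots,2k_g-2\}\},
\]
where $X_g$ is empty if $k_g=0$. The set $X_g$ is invariant under multiplication by $\zeta_{g'}$ for $g'\ne g$. It is disjoint from $\zeta_g^{-1}X_g$, because $2k_g\le p_g$. Its size $k_gP/p_g$ satisfies
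\[
\frac{P-a}2-\frac Pm\le|X_g|\le\frac{P-a}2 .
\]
Let
\[
S_g:=\Span_F\{v_z:z\in X_g\},
\qquad
W_g:=S_g\times(S_g+Z_a).
\]
For a node of class $g'\ne g$ and $z\in X_g$, equation \eqref{eq:shift} and Lemma~\ref{lem:cauchy}(b) give
\[
\lambda(\theta)\sigma_{g'}(v_z)\in Fv_{z/\zeta_{g'}}+Z_a\subseteq S_g+Z_a .
\]
Hence $W_g$ contains $|X_g|$ columns of this node.

Now take a node of class $g$, and suppose that $(x,\lambda(\theta)\sigma_g(x))\in W_g$. Write $x=\sum_{z\in X_g}x_zv_z$. By \eqref{eq:shift} and Lemma~\ref{lem:cauchy}(b),
\[
\sum_{z\in X_g}x_z\,\lambda(z/\zeta_g)\,v_{z/\zeta_g}\in S_g+Z_a .
\]
Apply Lemma~\ref{lem:cauchy}(a) to the disjoint union of $X_g$ and $\zeta_g^{-1}X_g$, which has at most $P-a$ elements. It shows that $x_z\lambda(z/\zeta_g)=0$ for every $z\in X_g$. As $\lambda$ has no zero in $\mu_P$, we get $x=0$. So $W_g$ meets the node subspaces of class $g$ trivially.

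The stated bound follows from Lemma~\ref{lem:classes} with $\ell=P$ and $d=(P-a)/2-P/m$.
\end{proof}

\section{Arbitrary Redundancy}\label{sec:general}

The norm argument of Lemma~\ref{lem:andre} compares two nodes, and we do not know a replacement for it when $r\ge3$. Instead, we place the automorphisms or permutations in piggybacks between consecutive layers, where they cannot affect the MDS property. The price is that the first layer is downloaded in full.

Let $K/F$ be an extension of finite fields, let $Y$ be a finite-dimensional vector space over $K$, and let $w\ge1$. Take distinct elements $\lambda_1,\dots,\lambda_n\in K$. Divide $[n]$ into $m$ classes of size at most $\lceil n/m\rceil$, and let $g(j)$ be the class of $j$. For $g\in[m]$ and $1\le t<r$, let $\Phi_{g,t}:Y\to Y$ be any $F$-linear map, and put $\Phi_{g,0}:=0$.

Let $\V$ be the space of arrays $(y_{e,t})$ with entries in $Y$, indexed by $e\in[w]$ and $0\le t<r$. Define $F$-linear maps $H_j:Y^w\to\V$ by
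\begin{equation}\label{eq:chain}
(H_jx)_{e,t}:=\lambda_j^t\,x_e+\Phi_{g(j),t}(x_{e+1}),
\qquad x=(x_1,\dots,x_w),\quad x_{w+1}:=0 .
\end{equation}
We call $x_e$ the $e$-th \emph{layer} of $x$. Note that $(H_jx)_{e,0}=x_e$.

\begin{lemma}\label{lem:chain}
The maps $H_1,\dots,H_n$ define an $(n,n-r,w\dim_FY)$ MDS array code over $F$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j\in I}H_jx^{(j)}=0$ with $|I|=r$. If $x^{(j)}_{e+1}=0$ for all $j\in I$, then
\[
\sum_{j\in I}\lambda_j^t\,x^{(j)}_e=0\qquad(0\le t<r).
\]
This is an invertible Vandermonde system over $K$, so $x_e^{(j)}=0$ for all $j\in I$. Downward induction from $e=w$ shows that every $x^{(j)}$ is zero.
\end{proof}

\subsection{Repair Bandwidth}

\begin{proposition}\label{prop:bw-general}
Let $p_1,\dots,p_m\ge r$ be distinct primes, let $s$ be a multiple of $P=p_1\cdots p_m$, and let $w\ge1$. For every $n$ with $r<n\le q^s$, there is an $(n,n-r,wrs)$ MDS array code $\cC$ over $\F_q$ with
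\[
\widehat\beta(\cC)\le\frac1r+\frac{r-1}{rw}+\frac1m .
\]
\end{proposition}

\begin{proof}
Take $F=\F_q$ and $K=\F_{q^s}$. Choose $\sigma_g$ and $\alpha_g$ as in Lemma~\ref{lem:galois} for the extension $K/\F_{q^{s/P}}$. Let $Y$ be the space of polynomials over $K$ of degree less than $r$, and let $\sigma_g$ act on their coefficients. Apply Lemma~\ref{lem:chain} with any distinct $\lambda_j\in K$ and with $\Phi_{g,t}:=\sigma_g^t$ for $1\le t<r$. Define
\[
S_g:=\{\varphi\in Y:\varphi(\alpha_g)=0\},
\qquad
W_g:=\{y\in\V:\ y_{1,0}=0,\ \ y_{e,t}\in S_g\text{ for all }e,t\}.
\]
The set $S_g$ is a $K$-subspace of $Y$, of dimension $(r-1)s$ over $\F_q$.

Let $j$ lie in a class $g'\ne g$. Since $\sigma_{g'}$ fixes $\alpha_g$, it preserves $S_g$. So $H_jx\in W_g$ whenever $x_1=0$ and $x_2,\dots,x_w\in S_g$. Hence
\[
\dim(W_g\cap\cH_j)\ge(w-1)(r-1)s .
\]

Now let $j$ lie in class $g$, and suppose that $H_jx\in W_g$. The entries with $t=0$ show that $x_1=0$ and that $x_e\in S_g$ for all $e$. The entries with $t\ge1$ then show that $\sigma_g^t(x_{e+1})\in S_g$. Thus the polynomial $x_{e+1}$ vanishes at $\sigma_g^{-t}(\alpha_g)$ for $0\le t<r$. These $r$ points are distinct because $p_g\ge r$, so $x_{e+1}=0$. Therefore $W_g\cap\cH_j=\{0\}$.

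Lemma~\ref{lem:classes} now gives the result, since
\[
1-\frac{(w-1)(r-1)s}{wrs}=\frac1r+\frac{r-1}{rw}.\qedhere
\]
\end{proof}

\subsection{Repair I/O}

\begin{proposition}\label{prop:io-general}
Let $m,w\ge1$ and put $N=r^m$. Let $a$ be an integer with $1\le a<N$, and suppose that $q^f\ge N$. For every $n$ with $r<n\le q^{af}$, there is an $(n,n-r,wNf)$ MDS array code $\cC$ over $\F_q$ with
\[
\widehat\gamma(\cC)\le\frac1r+\frac1w+\frac{(r-1)^2a}{N}+\frac1m .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}, we may work over $F:=\F_{q^f}$ with sub-packetization $wN$.

\medskip\noindent
\textbf{The code.} Let $K=F(\theta)$ have degree $N$ over $F$, and take $Y=K$. Choose distinct elements $z(u)\in F$ indexed by $u\in(\mathbb Z/r\mathbb Z)^m$, and write $b_u:=v_{z(u)}$. By Lemma~\ref{lem:cauchy}(a), the $b_u$ form a basis of $K$ over $F$.

Let $\lambda_1,\dots,\lambda_n$ be the values at $\theta$ of $n$ distinct polynomials over $F$ of degree at most $a$. They are distinct because $a<N$. For $1\le t<r$, let $\Phi_{g,t}$ be the $F$-linear map that permutes the basis by subtracting $t$ from the $g$-th coordinate of the index $u$. Lemma~\ref{lem:chain} gives an MDS array code. As columns of node $j$, we take the images under $H_j$ of the vectors that have some $b_u$ in one layer and zero in all other layers.

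\medskip\noindent
\textbf{The repair.} Put $Z:=Z_{(r-1)a}$ and
\[
S_g:=\Span_F\{b_u:u_g\ne0\},
\qquad\text{so that}\qquad
\dim_FS_g=\left(1-\frac1r\right)N .
\]
By Lemma~\ref{lem:cauchy}(b) and the definition of $\Phi_{g',t}$, for all $j\in[n]$ and $1\le t<r$ we have
\begin{equation}\label{eq:invariance}
\lambda_j^tS_g\subseteq S_g+Z,
\qquad
\Phi_{g',t}(S_g)=S_g\quad(g'\ne g).
\end{equation}

The map $x\mapsto(\Phi_{g,t}(x)+S_g)_{1\le t<r}$ from $S_g$ to $(K/S_g)^{r-1}$ is injective, since its $t$-th component records the coefficients of the $b_u$ with $u_g=t$. Consequently the subspace
\[
A_g:=\{x\in S_g:\ \Phi_{g,t}(x)\in S_g+Z\text{ for }1\le t<r\}
\]
has dimension at most $(r-1)\dim_FZ\le(r-1)^2a$. Choose a complement $S_g'$ of $A_g$ in $S_g$ that is spanned by some of the $b_u$, and define
\[
W_g:=\{y\in\V:\ y_{1,0}=0,\ \ y_{e,0}\in S_g'\text{ for all }e,\ \ y_{e,t}\in S_g+Z\text{ for all }e\text{ and }t\ge1\}.
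\]

Let $j$ lie outside class $g$. By \eqref{eq:chain} and \eqref{eq:invariance}, $H_jx\in W_g$ whenever $x_1=0$ and $x_2,\dots,x_w\in S_g'$. Hence
\[
z_j(W_g)\ge(w-1)\dim_FS_g'\ge d:=(w-1)\left(\left(1-\frac1r\right)N-(r-1)^2a\right).
\]

Now let $j$ lie in class $g$, and suppose that $H_jx\in W_g$. The entries with $t=0$ show that $x_1=0$ and that $x_e\in S_g'$ for all $e$. By \eqref{eq:invariance}, the entries with $t\ge1$ then give $\Phi_{g,t}(x_{e+1})\in S_g+Z$. So $x_{e+1}\in S_g'\cap A_g=\{0\}$, and $W_g\cap\cH_j=\{0\}$.

Finally, apply Lemma~\ref{lem:classes} with $\ell=wN$, noting that
\[
1-\frac d{wN}\le\frac1r+\frac1w+\frac{(r-1)^2a}{N}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:mainproof}

Fix $q$, $r$ and $0<\delta\le1$. Say that a number $R$ is \emph{achievable for bandwidth at $\delta$} if for every $\eta>0$ there is an integer $L$ such that
\[
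\beta_{\opt}^{(q,n,r,\ell)}\le(R+\eta)(n-1)\ell
\qquad\text{whenever }L\mid\ell\text{ and }r<n\le q^{\delta\ell}/4 .
\]
Taking $n=\lfloor q^{\delta\ell}/4\rfloor$ shows that in this case $\sB_{q,r}(\delta)\le R$. Achievability for I/O is defined in the same way, and it implies $\sG_{q,r}(\delta)\le R$. Reed--Solomon codes over $\F_{q^\ell}$ show that every $R\ge1$ is achievable in both senses.

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
The lower bounds are \eqref{eq:known} and \eqref{eq:GW}.

For (a), fix $w\ge2$ and $m\ge1$. Choose $m$ distinct primes not dividing $w$, let $P$ be their product, and put $L=wPm$. If $L\mid\ell$, then $s=\ell/w$ is a multiple of $P$ and $q^{s/P}\ge2^m>m$, so Proposition~\ref{prop:bw-two} applies. Since $m$ is arbitrary,
\begin{equation}\label{eq:staircase}
1-\frac1w\ \text{ is achievable for bandwidth at every }\delta\le1-\frac1w .
\end{equation}
The case $w=2$ gives the assertion for $\delta\le1/2$, and general $w$ gives it for $\delta=1-1/w$. For $\delta>1/2$, inequality \eqref{eq:known} gives $\sB_{q,2}(\delta)>1/2$.

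For (b), take $w=2$, $s=\ell/2$ and $m=\omega(\ell)-2$. The integer $s$ has $m+1$ odd prime divisors. Let $P$ be the product of the $m$ smallest ones. The largest one divides $s/P$ and exceeds $m$, so $q^{s/P}>m$. Proposition~\ref{prop:bw-two} gives a code with $\widehat\beta\le\frac12(1+1/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
The lower bound is Corollary~\ref{cor:io-lb} with $r=2$. At $\delta=1-1/w$ it equals $w/(w+1)$. This value is achievable for I/O by Proposition~\ref{prop:io-corner}, with $m=w+1$ and $L$ as in the preceding proof.

Next we show that $(1+\delta)/2$ is achievable for I/O at $\delta$. We may assume that $\delta<1$. Choose primes as in Proposition~\ref{prop:io-two}, with $m$ so large that $a:=\lceil\delta P\rceil<P$. Choose $f_0$ with $P\mid q^{f_0}-1$ and $q^{f_0}>mP$, and put $L=Pf_0$. If $L\mid\ell$, then $f=\ell/P$ satisfies the hypotheses of that proposition, and $q^{\delta\ell}\le q^{af}$. We obtain codes with
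\[
\widehat\gamma\le\frac{1+\delta}2+\frac1{2P}+\frac2m ,
\]
and the last two terms tend to zero as $m\to\infty$.

Finally, let $\delta<1$ and put $w=\lceil1/(1-\delta)\rceil\ge2$. Then $\delta\le1-1/w$ and $1-\delta<1/(w-1)$. By \eqref{eq:staircase},
\[
\sB_{q,2}(\delta)\le\frac{w-1}w<\frac1{2-\delta}\le\sG_{q,2}(\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-3}]
The lower bound is Corollary~\ref{cor:io-lb}. We show that both upper bounds are achievable at $\delta$.

For bandwidth, the stated bound exceeds $1$ if $\delta>1/r$, so assume that $\delta\le1/r$. Put $w=\lfloor1/(r\delta)\rfloor$, so that $\delta\le1/(rw)\le2\delta$. Choose primes as in Proposition~\ref{prop:bw-general}, and put $L=wrP$. If $L\mid\ell$ and $s=\ell/(wr)$, then $q^{\delta\ell}\le q^s$. The proposition gives codes with
\[
\widehat\beta\le\frac1r+2(r-1)\delta+\frac1m ,
\]
where $m$ is arbitrary.

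For I/O, put $\tau=(r-1)\sqrt\delta$. The stated bound exceeds $1$ if $\tau>1/3$, so assume that $\tau\le1/3$. Put $w=\lceil1/\tau\rceil$. Then
\[
\frac1w\le\tau,
\qquad
(r-1)^2w\delta=w\tau^2\le\tau+\tau^2\le2\tau<1 .
\]
In particular $w\delta<1$. Hence, for large $m$ and $N=r^m$, the integer $a:=\lceil w\delta N\rceil$ is less than $N$. Choose $f_0$ with $q^{f_0}\ge N$, and put $L=wNf_0$. If $L\mid\ell$ and $f=\ell/(wN)$, then $q^{\delta\ell}\le q^{af}$. Proposition~\ref{prop:io-general} gives codes with
\[
\widehat\gamma\le\frac1r+3\tau+\frac{(r-1)^2}{N}+\frac1m ,
\]
and the last two terms tend to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:node-size}]
Suppose that some $R<(1+\eps)/r$ is achievable for bandwidth at $\delta$, and take $L$ for $\eta=(1+\eps)/r-R$. Choosing for $\ell$ the least multiple of $L$ with $q^{\delta\ell}\ge4n$ gives
\[
\ell_{\BW}(n)\le\delta^{-1}\log_qn+O(1).
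\]
The same holds for I/O. By the three preceding proofs, for $r=2$ we may take $\delta=1/2$ for bandwidth and any $\delta<\eps$ for I/O. For general $r$ we may take any $\delta<\eps/(2r(r-1))$ for bandwidth and any $\delta<\eps^2/(9r^2(r-1)^2)$ for I/O. This proves the four upper bounds.

For $r=2$, inequality \eqref{eq:GW} gives $(1+\eps)\,\ell_{\BW}(n)/2\ge\log_q((n-1)/2)$, which is the lower bound for bandwidth.

For I/O, let $\delta$ be a limit point of $(\log_qn)/\ell_{\IO}(n)$. By Theorem~\ref{thm:known}(c), we have $\ell_{\IO}(n)\to\infty$ and $\delta\le1$. If $\delta>0$, then Corollary~\ref{cor:io-lb} gives
\[
\frac1{r-\lfloor r/2\rfloor\delta}\le\frac{1+\eps}r,
\qquad\text{that is,}\qquad
\delta\le\frac{r}{\lfloor r/2\rfloor}\cdot\frac{\eps}{1+\eps}.
\]
The last inequality is trivial if $\delta=0$. Its right-hand side equals $2\eps/(1+\eps)$ for $r=2$, and it is at most $3\eps$ for every $r$. This proves the two lower bounds for I/O.
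\end{proof}

\clearpage
\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
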